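\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title[Sharp conditions for the absence of bound states]{Sharp conditions for the absence of bound states\\ between those of Kato and Sobolev}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Glaser, Martin, Grosse and Thirring found a family of optimal conditions, indexed by an exponent $p$, under which a Schr\"odinger operator has no bound state. For $1<p<d/2$ their result is confined to radial potentials. We ask whether it holds for all potentials, with the same constant, once a supremum over the choice of origin is taken, as is the case at both endpoints. We prove that it does when $p$ is close to $d/2$, with a stability estimate, and that it does not when $1<p\le (d+2)/4$. As $p\to1$, domains whose harmonic measure has dimension larger than $d-1$ lower the leading correction to the constant.
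\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about the operator $-\Delta-V$ in $L^2(\R^d)$, $d\geq3$, is how large $V\ge0$ must be to produce a bound state. Two sharp answers are classical. There is no negative spectrum if
\begin{equation}\label{eq:kato}
\sup_{y\in\R^d}\int_{\R^d}\frac{V(x)}{|x-y|^{d-2}}\,dx\le (d-2)|\Sph^{d-1}|\,,
\end{equation}
where the left side is the Kato norm of $V$. For radial potentials in $\R^3$ this is the condition of Jost and Pais \cite{JP} and Bargmann \cite{Ba}. There is also none if $\|V\|_{d/2}$ is at most the sharp Sobolev constant of Aubin \cite{A} and Talenti \cite{T}.

In 1976 Glaser, Martin, Grosse and Thirring \cite{GMGT} connected these criteria by the conditions
\begin{equation}\label{eq:gmgt}
\int_{\R^d}V(x)^p\,|x|^{2p-d}\,dx\le S_p\,,
\end{equation}
with an explicit optimal constant $S_p$. (They worked in $\R^3$; see \cite{GGM} for general $d$.) For $p\geq d/2$ a rearrangement argument shows that \eqref{eq:gmgt} excludes bound states for every $V$. For $p<d/2$ their theorem requires $V$ to be radial, and it cannot hold in general, since the integral tends to zero when $V$ is moved away from the origin. Condition \eqref{eq:kato} shows how to repair this defect, and leads to the following problem. \emph{Does}
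\begin{equation}\label{eq:question}
\sup_{y\in\R^d}\int_{\R^d}V(x)^p\,|x-y|^{2p-d}\,dx\le S_p
\end{equation}
\emph{exclude bound states for all $V\geq 0$ when $1<p<d/2$?} For radial $V$ the supremum is attained at $y=0$, so \eqref{eq:question} reduces to \eqref{eq:gmgt}.

It is known that \eqref{eq:question} suffices if $S_p$ is replaced by a small enough constant. This follows, for example, from the Fefferman--Phong inequality \cite{F}. To our knowledge the best constant has not been found, nor has the question been decided, for any $p$ strictly between $1$ and $d/2$. Rearrangement does not help, because it increases the left side of \eqref{eq:question}. In fact, the best radial potential vanishes at the origin.

We show that the answer depends on $p$. It is yes on an interval $p_0\le p<d/2$, where we also prove a remainder estimate. It is no for $1<p\le (d+2)/4$ and somewhat beyond. For $p$ near $1$ we bound the best constant in terms of the dimension of harmonic measure. Potentials concentrated near the snowflakes of Wolff \cite{W,LVV} then turn out to bind more efficiently than any radial potential. We do not locate the transition: $p_0$ comes from a compactness argument, and an intermediate range of exponents remains undecided.

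The closest earlier results concern the Caffarelli--Kohn--Nirenberg inequalities, in which the center is fixed and the exponent of the wave function is at most the Sobolev exponent. There, symmetry breaking was found by a second variation in \cite{CW,FS}, perturbative proofs of symmetry were given in \cite{DELT} and elsewhere, and Dolbeault, Esteban and Loss \cite{DEL} proved that linear stability determines the symmetry range. In our problem the exponent $2p/(p-1)$ of the wave function is supercritical, and symmetry breaks before the quadrupole mode becomes unstable.

For the positive result we combine a local expansion with compactness, in the manner of Bianchi and Egnell \cite{BE}. The use of this scheme together with a remainder in H\"older's inequality to control nearly optimal potentials is due to Carlen, Frank and Lieb \cite{CFL}, who treated the lowest eigenvalue under an unweighted $L^p$ constraint with $p>d/2$.

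\section{Main results and method of proof}

\subsection{Statement of the results}

Throughout, $d\ge3$ and $1<p\le d/2$. We write
$$
\|V\|_{p,y}=\left(\int_{\R^d}|V(x)|^p\,|x-y|^{2p-d}\,dx\right)^{1/p},\qquad [V]_p=\sup_{y\in\R^d}\|V\|_{p,y}\,,
$$
and, for $V\ge0$,
$$
\mu(V)=\sup_{0\ne\psi\in\dot H^1(\R^d)}\frac{\int V\psi^2\,dx}{\int|\nabla\psi|^2\,dx}\,.
$$
All functions are real. The form of $-\Delta-V$ is non-negative exactly when $\mu(V)\le1$. Both $[V]_p$ and $\mu(V)$ are invariant under translations and under the dilations $V\mapsto\ell^2V(\ell\,\cdot)$. The best constant in \eqref{eq:question} is
$$
K_p=\inf\left\{[V]_p^p\,\mu(V)^{-p}:\ V\ge0\,,\ 0<[V]_p<\infty\right\},
$$
and we put $K_1=(d-2)|\Sph^{d-1}|$. The optimal radial potential of \cite{GMGT} is
$$
W_p(x)=\frac{p(p-1)\kappa^2}{|x|^2\cosh^2(\kappa\ln|x|)}\,,\qquad\text{where}\quad \kappa=\frac a{p-1}\geq 1\,,\quad a=\frac{d-2}2\,,
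$$
and the constant in \eqref{eq:gmgt} is
\begin{equation}\label{eq:sp}
S_p=\|W_p\|_{p,0}^p=|\Sph^{d-1}|\,\big(p(p-1)\big)^p\,\kappa^{2p-1}\,\frac{\sqrt\pi\,\Gamma(p)}{\Gamma(p+1/2)}\,.
\end{equation}
We recall below that $\mu(W_p)=1$. Since $|x|^{2p-d}$ is superharmonic, $[V]_p=\|V\|_{p,0}$ for radial $V$. Hence $K_p\le S_p$.

\begin{theorem}[Sharp constant and stability]\label{main}
There are $p_0<d/2$ and $c>0$, depending only on $d$, such that $K_p=S_p$ for $p_0\le p<d/2$. Moreover, for these $p$ and every $V\geq0$ with $[V]_p^p=S_p$,
\begin{equation}\label{eq:main}
\mu(V)\le1-c\inf_{y\in\R^d,\ \ell>0}\big\|V-W_p^{y,\ell}\big\|_{p,y}^{m}\,,
\end{equation}
where $W_p^{y,\ell}(x)=\ell^{-2}W_p((x-y)/\ell)$ and $m=\max\{2,p\}$.
\end{theorem}

\begin{theorem}[Symmetry breaking]\label{breaking}
There is a $p_1>(d+2)/4$ such that $K_p<S_p$ for $1<p<p_1$.
\end{theorem}

Our last result concerns the limit $p\to1$, in which \eqref{eq:sp} gives
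\begin{equation}\label{eq:spone}
\ln (S_p/K_1)=(p-1)\,|\ln(p-1)|+O(p-1)\,.
\end{equation}
A bounded domain $\Omega$ satisfies the \emph{exterior corkscrew condition} if, for some $c>0$, each ball $B(z,r)$ with $z\in\partial\Omega$ and $r\le\operatorname{diam}\Omega$ contains a ball of radius $cr$ disjoint from $\Omega$. The dimension of a measure is the least Hausdorff dimension of a Borel set carrying it.

\begin{theorem}[Exponents close to one]\label{fractal}
Suppose that some bounded domain in $\R^d$ satisfies the exterior corkscrew condition and has harmonic measure of dimension $D>d-2$. Then
\begin{equation}\label{eq:fractal}
\limsup_{p\to1}\frac{\ln (K_p/K_1)}{(p-1)\,|\ln(p-1)|}\le\frac{d-D}{D-d+2}\,.
\end{equation}
In particular, the left side is strictly less than $1$, in contrast to \eqref{eq:spone}.
\end{theorem}

\begin{remark}
For all $1<p<d/2$ one has $K_p\ge k_p:=4^p\pi^{d/2}\Gamma(p)/\Gamma(d/2-p)$. Indeed, $(-\Delta)^{-p}$ has the kernel $k_p^{-1}|x-y|^{2p-d}$, so Schur's test gives $V^p\le k_p^{-1}[V]_p^p(-\Delta)^p$, and the $p$-th root is operator monotone. Thus $K_p\to K_1$ as $p\to1$, and the left side of \eqref{eq:fractal} is non-negative. This elementary bound tends to zero as $p\to d/2$.
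\end{remark}

\begin{remark}
For $d=3$, a complex potential with $\mu(|V|)<1$ produces no eigenvalues at all \cite{FKV}. By Theorem \ref{main} this applies whenever $[V]_p^p<S_p$ for some $p_0\le p<3/2$.
\end{remark}

\subsection{The problem on the cylinder}\label{sec:cyl}

Write $x=e^t\xi$ with $(t,\xi)\in\Cyl=\R\times\Sph^{d-1}$. To a potential $V$ and a wave function $u$ we associate the functions $\hat V=|x|^2V$ and $\hat u=|x|^au$ on $\Cyl$. Let $L=-\partial_t^2-\Delta_\xi+a^2$, and let $\langle\cdot,\cdot\rangle$ be the inner product in $L^2(\Cyl)$. Then
$$
\int|\nabla u|^2\,dx=\langle\hat u,L\hat u\rangle\,,\qquad\int Vu^2\,dx=\langle \hat u,\hat V\hat u\rangle\,,\qquad\|V\|_{p,0}=\|\hat V\|_p\,.
$$
For radial $V$ this turns our problem into the one-dimensional problem of Keller \cite{Ke}. We set
$$
w=\hat W_p=p(p-1)\kappa^2\cosh^{-2}(\kappa t)\,,\qquad U=w^{(p-1)/2}\,.
$$
Note that $U=O(e^{-a|t|})$ and $\int wU^2=\int w^p=S_p$.

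On spherical harmonics of degree $l$ the operator $L$ acts as $-\partial_t^2+(a+l)^2$. The classical solution of the $\cosh^{-2}$ potential \cite[\S23]{LL} therefore shows that the eigenvalues of $Le=\lambda we$ in $H^1(\Cyl)$ are
\begin{equation}\label{eq:spec}
\lambda_{l,j}=\frac{x_{l,j}(x_{l,j}+1)}{p(p-1)}\,,\qquad x_{l,j}=p-1+\frac l\kappa+j\,,\qquad l,j=0,1,2,\ldots
\end{equation}
The eigenfunctions with $j=0$ are $U\cosh^{-l/\kappa}(\kappa t)\,Y_l(\xi)$, with $Y_l$ a spherical harmonic of degree $l$. In particular, the lowest eigenvalue is $1$, with eigenfunction $U$, and so $\mu(W_p)=1$. The $d+1$ eigenfunctions with $l+j=1$ are $Uz_0,\ldots,Uz_d$, where
$$
z_0=\tanh(\kappa t)\,,\qquad z_i=\xi_i\cosh^{-1/\kappa}(\kappa t)\quad(1\le i\le d)\,.
$$
We shall remove these modes by choosing the scale and the center.

The main obstacle to an expansion around $w$ is the following. A second copy of $W_p$ at a large distance $\rho$ changes $[\,\cdot\,]_p^p$ by only $O(\rho^{2p-d})$. A nearly optimal potential can thus contain many nearly critical wells, and smallness of $\|\hat V-w\|_p$ does not make $\hat V-w$ small as a quadratic form. We deal with this by centering at the well where a Morrey-type average of the zero energy solution is largest. This yields an a priori bound on that solution, with which finitely many terms of the perturbation series suffice.

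The bound is expressed through the norms
$$
\|f\|_{L^s_\beta}=\|e^{-\beta|t|}f\|_{L^s(\Cyl)}\,.
$$
We fix $b=a-1/8$ and $2^*=2d/(d-2)$.

\subsection{Proof of Theorem \ref{main}}

The proof rests on two results, which are proved in Sections \ref{sec:local} and \ref{sec:compact}.

\begin{theorem}[Local stability]\label{local}
There are $p_*<d/2$ and $c_*>0$, depending only on $d$, and for each $M$ there is an $\eta>0$, such that the following holds for $p_*\le p\le d/2$. Let $h\geq -w$ be a bounded function on $\Cyl$ with $\|h\|_p\le\eta$ and
\begin{equation}\label{eq:orth}
\langle h,U^2z_i\rangle=0\,,\qquad i=0,\ldots,d\,.
\end{equation}
Suppose that some $v\in H^1(\Cyl)$ satisfies
\begin{equation}\label{eq:v}
Lv=(w+h)v\,,\qquad\langle wU,v\rangle=S_p\,,\qquad\|v\|_{L^{2^*}_b}\le M\,.
\end{equation}
Then $\|w+h\|_p^p\ge S_p+c_*\|h\|_p^m$.
\end{theorem}

\begin{theorem}[Choice of center and scale]\label{compact}
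Let $p_n\le d/2$ tend to $d/2$. Let $V_n\ge0$ be bounded and compactly supported, with $\mu(V_n)=1$ and $\limsup_n[V_n]_{p_n}^{p_n}\le S_{d/2}$. Along a subsequence, the $V_n$ can be translated and dilated so that $h_n=\hat V_n-\hat W_{p_n}$ has the following properties for $p=p_n$: one has $\|h_n\|_{p_n}\to0$, condition \eqref{eq:orth} holds, and \eqref{eq:v} has a solution with $M$ independent of $n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
There are $p_0<d/2$ and $\delta>0$ with the following property. If $p_0\le p<d/2$ and $V\geq0$ is bounded and compactly supported with $\mu(V)=1$ and $[V]_p^p\le S_p+\delta$, then
\begin{equation}\label{eq:step}
\|V\|_{p,y}^p\ge S_p+c_*\|V-W_p^{y,\ell}\|_{p,y}^m\qquad\text{for some }y,\ell\,.
\end{equation}
Otherwise there would be counterexamples with $p_n\to d/2$ and $\delta_n\to0$, and Theorems \ref{compact} and \ref{local} would give \eqref{eq:step} for one of them.

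Now let $V\geq0$ be arbitrary with $[V]_p^p=S_p$. The norm in \eqref{eq:main} is at most $2S_p^{1/p}$, so we may assume that $\mu(V)^p>S_p/(S_p+\delta)$. Put $V_k=\min\{V,k\}1_{\{|x|\le k\}}$. By monotone convergence, $\mu_k=\mu(V_k)$ increases to $\mu(V)$. For large $k$ we can apply \eqref{eq:step} to $V_k/\mu_k$ and find $y$ and $\ell$, depending on $k$, with
$$
\mu_k^{-p}S_p\ge\mu_k^{-p}\|V_k\|_{p,y}^p\ge S_p+c_*\|\mu_k^{-1}V_k-W_p^{y,\ell}\|_{p,y}^m\,.
$$
Hence $\mu_k\le1$, and the last norm is at most $C(1-\mu_k)^{1/m}$. Moreover,
$$
\|V-V_k\|_{p,y}^p\le\|V\|_{p,y}^p-\|V_k\|_{p,y}^p\le S_p(1-\mu_k^p)
$$
and $\|V_k-\mu_k^{-1}V_k\|_{p,y}\le C(1-\mu_k)$. Altogether, $\|V-W_p^{y,\ell}\|_{p,y}^m\le C(1-\mu_k)$ with $C=C(d)$. Letting $k\to\infty$ we obtain \eqref{eq:main}, and with it $K_p\ge S_p$.
\end{proof}

\section{Stability near the radial potential}\label{sec:local}

In this section $p$ is close to $d/2$, and constants depend only on $d$.

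\subsection{The reduced resolvent}

The kernel of $L^{-1}$ is
$$
K_1^{-1}\big(2\cosh(t-t')-2\,\xi\cdot\xi'\big)^{-a}\,.
$$
It has the Newtonian singularity on the diagonal and decays like $e^{-a|t-t'|}$. The Hardy--Littlewood--Sobolev inequality near the diagonal and Young's inequality away from it give, for $|\beta|<a$,
\begin{equation}\label{eq:hls}
\|L^{-1}f\|_{L^s_\beta}\le C_\beta\|f\|_{L^r_\beta}\qquad\text{if}\quad0\le\frac1r-\frac1s\le\frac2d\,,
\end{equation}
uniformly for $r,s$ in compact subsets of $(1,\infty)$.

Let $Tf=L^{-1}(wf)$ and $Pf=S_p^{-1}\langle wU,f\rangle U$. On $H^1(\Cyl)$, with the inner product $\langle\cdot,L\,\cdot\rangle$, the operator $T$ is compact and self-adjoint, and $P$ is the spectral projection for its largest eigenvalue $1$. We define
$$
R=(1-T+P)^{-1}(1-P)L^{-1}\,.
$$
If $e_0,e_1,\ldots$ are the eigenfunctions from \eqref{eq:spec}, orthonormal in $L^2(w)$, with eigenvalues $1=\lambda_0<\lambda_1\le\ldots$, then
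\begin{equation}\label{eq:R}
\langle f,Rf\rangle=\sum_{k\ge1}\frac{\langle f,e_k\rangle^2}{\lambda_k-1}\,,\qquad f\in L^2(\Cyl)\,.
\end{equation}

For a small $\tau>0$ define exponents $s_j$ and their duals $r_j$ by
$$
\frac1{s_j}=\frac1{2^*}+j\tau=1-\frac1{r_j}\,,\qquad j=0,\ldots,d\,.
$$
Since $r_0=2d/(d+2)<\min\{2,d/2\}$, we can fix $\tau$ so that $r_d<\min\{2,d/2\}$. We take $p_*$ so close to $d/2$ that, for $p_*\le p\le d/2$,
$$
p_*>r_d\,,\qquad 1/p\le2/d+\tau\,,\qquad\kappa\le3/2\,.
$$

\begin{lemma}\label{resolvent}
If $p_*$ is close enough to $d/2$, then for $f\in L^2(\Cyl)$, bounded $h$, $\beta\in\{0,b\}$ and $0\le j<d$,
$$
\|Rf\|_{s_0}\le C\|f\|_{r_0}\,,\qquad\|R(hf)\|_{L^{s_{j+1}}_\beta}\le C\|h\|_p\,\|f\|_{L^{s_j}_\beta}\,.
$$
\end{lemma}

\begin{proof}
With $L^{-1}$ in place of $R$, both bounds follow from \eqref{eq:hls} and H\"older's inequality. It remains to bound $(1-T+P)^{-1}$ on the finitely many spaces $L^{s_j}_\beta$, each of which contains $H^1(\Cyl)$. On these spaces $P$ has rank one, and $T$ is compact because $w$ vanishes at infinity. Both depend on $p$ continuously in norm. By the Fredholm alternative it suffices to show that $1-T+P$ is injective when $p=d/2$.

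Suppose that $f=Tf-Pf$. Since $w=O(e^{-2|t|})$, finitely many applications of \eqref{eq:hls} show that $f\in L^{s_j}_{\beta'}$ for some $\beta'<0$. As $s_j>2$, this gives $f\in L^2(\Cyl)$ and then $f\in H^1(\Cyl)$. There $1-T+P$ is positive definite, so $f=0$.
\end{proof}

\subsection{Consequences of convexity}

For $h\in L^p(\Cyl)$ with $h\ge-w$ we write
\begin{equation}\label{eq:split}
\frac1p\left(\|w+h\|_p^p-S_p\right)=\langle h,U^2\rangle+\B[h]\,,
\end{equation}
where
$$
\B[h]=\int_\Cyl w^p\,\phi(h/w)\,,\qquad\phi(z)=\frac{(1+z)^p-1-pz}p\,.
$$
Fix $\theta=\theta(d)\in(0,1)$ such that $\phi(z)\ge\frac78\cdot\frac{p-1}2z^2$ for $|z|\le\theta$. For the remaining $z\geq-1$ we have $\phi(z)\ge c|z|^p$. As is usual in such expansions (see, e.g., \cite{FZ}), we treat separately
$$
h_1=h\,1_{\{|h|\le\theta w\}}\qquad\text{and}\qquad h_2=h-h_1\,.
$$
Thus
\begin{equation}\label{eq:B}
\B[h]\ge\frac78\cdot\frac{p-1}2\int_\Cyl w^{p-2}h_1^2+c\int_\Cyl|h_2|^p\,.
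\end{equation}

\begin{lemma}\label{convex}
We have $\B[h]\ge c\min\{\|h\|_p^p,\|h\|_p^m\}$. If $\|h\|_p\le1$ and $r_0\le r\le r_d$, then
$$
\|h_1U\|_r^2\le C\,\B[h]\,,\qquad\|h_2U\|_r^2\le C\,\|h\|_p^{2/r_d-1}\,\B[h]\,.
$$
\end{lemma}

\begin{proof}
If $p\ge2$, then $w^{p-2}h_1^2\ge|h_1|^p$. If $p<2$, then H\"older's inequality gives $\|h_1\|_p^2\le C\int w^{p-2}h_1^2$. The first claim now follows from \eqref{eq:B}. The second follows from
$$
\|h_1U\|_r\le\|w^{(p-2)/2}h_1\|_2\,\|w^{1/2}\|_{2r/(2-r)}\,.
$$
For the third, note that $r\ge r_0\ge2p/(p+1)$, which means that $r(p-1)/2\ge p-r$. Also $p>r$. Hence $U^r\le Cw^{p-r}\le C|h_2|^{p-r}$ wherever $h_2\ne0$, and so $\|h_2U\|_r^2\le C\|h_2\|_p^{2p/r}$. We conclude by \eqref{eq:B}, since $2p/r-p\ge2/r_d-1$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}

We abbreviate $\B=\B[h]$ and write $o(1)$ for quantities that tend to zero with $\|h\|_p$, uniformly in $p$, for fixed $M$. By Lemma \ref{convex},
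\begin{equation}\label{eq:hU}
\|hU\|_{r_j}^2+\|h_1U\|_{r_j}^2\le C\B\,,\qquad\|h_2U\|_{r_j}^2=o(1)\B\,,\qquad 0\le j\le d\,.
\end{equation}

Pairing the equation for $v$ with $U$ gives $\langle hU,v\rangle=0$, that is, $PL^{-1}(hv)=0$. Since $Pv=U$ and $(1-T)v=L^{-1}(hv)$, we find $v=U+R(hv)$. We iterate this identity $d$ times and insert the result into $\langle hU,v\rangle=0$:
\begin{equation}\label{eq:series}
-\langle h,U^2\rangle=\langle hU,R(hU)\rangle+\sum_{k=2}^{d-1}\langle hU,(Rh)^kU\rangle+\langle hU,(Rh)^dv\rangle\,.
\end{equation}
Here $Rh$ denotes the operator $f\mapsto R(hf)$, which preserves $H^1(\Cyl)$.

For $2\le k\le d-1$, Lemma \ref{resolvent} with $\beta=0$ and \eqref{eq:hU} yield
$$
|\langle hU,(Rh)^kU\rangle|\le C\,\|hU\|_{r_{k-1}}\|h\|_p^{k-1}\|hU\|_{r_0}=o(1)\B\,.
$$
For the last term we use the lemma with $\beta=b$. The function $e^{b|t|}U$ decays exponentially and $1/p+1/s_d<1$, so
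$$
|\langle hU,(Rh)^dv\rangle|\le C\|h\|_p\,\|(Rh)^dv\|_{L^{s_d}_b}\le CM\|h\|_p^{d+1}=o(1)\B\,,
$$
where we used Lemma \ref{convex} and $m\le d$.

It remains to bound the quadratic term. By Lemma \ref{resolvent} and \eqref{eq:hU}, it differs from $\langle h_1U,R(h_1U)\rangle$ by $o(1)\B$. We expand the latter by \eqref{eq:R}. For the $d+1$ modes with $l+j=1$ we have $\lambda_k-1\ge c$, and \eqref{eq:orth} gives
$$
\langle h_1U,e_k\rangle^2=\langle h_2U,e_k\rangle^2\le C\|h_2U\|_{r_0}^2=o(1)\B\,.
$$
If $l+j\ge2$, then $x_{l,j}\ge p+1/3$ because $\kappa\le3/2$, and \eqref{eq:spec} gives
$$
\frac1{\lambda_{l,j}-1}\le\frac34\cdot\frac{p-1}2\,.
$$
Bessel's inequality in $L^2(w)$, applied to $h_1U/w$, says that $\sum_k\langle h_1U,e_k\rangle^2\le\int w^{p-2}h_1^2$. In view of \eqref{eq:B},
$$
\langle hU,R(hU)\rangle\le\frac34\cdot\frac{p-1}2\int_\Cyl w^{p-2}h_1^2+o(1)\B\le\left(\frac67+o(1)\right)\B\,.
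$$
By \eqref{eq:series}, the right side of \eqref{eq:split} is therefore at least $\B/8$ when $\eta$ is small. Lemma \ref{convex} completes the proof. \qed

\section{Choice of center and scale}\label{sec:compact}

\subsection{An a priori bound}

We write $\G=(-\Delta)^{-1}$ for convolution with $K_1^{-1}|x|^{2-d}$, and $\avg_B$ for the average over a ball $B$. Morrey norms have been used to locate concentration in the Sobolev inequality, for instance in \cite{PP}. Here we need an exponent smaller than the scale invariant one.

\begin{lemma}\label{morrey}
Let $u=\G f$ with $f\ge0$, and assume that $\avg_{B(z,r)}u\le2r^{-1/4}$ for all $z$ and $r$. Then, for all $z$ and $r$,
\begin{equation}\label{eq:morrey}
\int_{B(z,r)}f\,dx\le Cr^{d-9/4}\,,\qquad\big(\avg_{B(z,r)}u^8\big)^{1/8}\le Cr^{-1/4}\,.
\end{equation}
Moreover, $\|\hat u\|_{L^{2^*}_b}\le C$. The constants depend only on $d$.
\end{lemma}

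\begin{proof}
On $B(z,r)$ we have $u\ge cr^{2-d}\int_{B(z,r)}f$, which gives the first bound. The hypothesis is invariant under $u\mapsto r^{1/4}u(z+r\,\cdot)$, so it suffices to prove the second bound for the unit ball. Let $f_0=f1_{B(0,2)}$. Summing the first bound over dyadic shells shows that $\G(f-f_0)\le C$ on $B(0,1)$. For $f_0$ we use Hedberg's argument \cite{H}. If $f_0^*$ is the Hardy--Littlewood maximal function, then
$$
\G f_0\le C\inf_{\rho>0}\left(\rho^2f_0^*+\rho^{-1/4}\right)\le C\,(f_0^*)^{1/9}\,.
$$
As $\|f_0\|_1\le C$, the maximal theorem bounds $\G f_0$ in weak $L^9$, hence in $L^8(B(0,1))$.

Finally, $2^*\le6$, so \eqref{eq:morrey} bounds the $L^{2^*}$ norm of $\hat u$ on $\{k\le t\le k+1\}$ by $Ce^{(a-1/4)k}$ for every integer $k$. Since $0<a-1/4<b$, the last claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{compact}}

\emph{Step 1. Normalization.} Since $V_n$ is bounded and compactly supported, $\mu(V_n)$ is attained by a positive $u_n\in\dot H^1(\R^d)$. This function is bounded, satisfies $u_n=\G(V_nu_n)$, and is $O(|x|^{2-d})$. Therefore $\sup_{z,r}r^{1/4}\avg_{B(z,r)}u_n$ is finite. We move a ball on which half of this supremum is reached to $B(0,1)$, and multiply $u_n$ by a constant. Then $\avg_{B(0,1)}u_n=1$, and Lemma \ref{morrey} applies to $u_n$.

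\emph{Step 2. The limit.} The $u_n$ are superharmonic and bounded in $L^8_{\rm loc}$. A subsequence thus converges in $L^1_{\rm loc}$, and hence in $L^6_{\rm loc}$, to some $u\ge0$ with $u\not\equiv0$. For $1<r<p_n$ and $\rho>0$,
$$
\|V_n\|_{L^r(B(0,\rho))}\le|B(0,\rho)|^{1/r-1/p_n}\,\rho^{d/p_n-2}\,[V_n]_{p_n}\,.
$$
We may therefore assume that $V_n\to V$ weakly in $L^r_{\rm loc}$ for every $1<r<d/2$. Letting $n\to\infty$, then $r\to d/2$, and then $\rho\to\infty$, we get $\|V\|_{d/2}\le S_{d/2}^{2/d}$.

Since $6/5<d/2$, the products $V_nu_n$ converge to $Vu$ weakly in $L^1_{\rm loc}$. The first bound in \eqref{eq:morrey} gives $\int_{|x|>\rho}|x|^{2-d}V_nu_n\,dx\le C\rho^{-1/4}$. So we can pass to the limit and obtain $u=\G(Vu)$. On the cylinder this reads $\hat u=L^{-1}(\hat V\hat u)$, and $\hat u\in L^{2^*}_b$ by Fatou's lemma.

To see that $u$ has finite energy we split the potential as in \cite{BK}. Write $\hat V=V'+V''$, where $V'$ is bounded and compactly supported and $\|V''\|_{d/2}$ is small. By \eqref{eq:hls}, the map $f\mapsto L^{-1}(V'\hat u)+L^{-1}(V''f)$ is a contraction both of $L^{2^*}_b$ and of the smaller space $L^{2^*}(\Cyl)$. Its unique fixed point $\hat u$ thus lies in $L^{2^*}(\Cyl)$. Consequently $u\in L^{2^*}(\R^d)$, $Vu\in L^{2d/(d+2)}(\R^d)$ and $u\in\dot H^1(\R^d)$.

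By \cite{A,T}, the sharp Sobolev constant is $S_{d/2}^{2/d}$, and the optimizers are the multiples, translates and dilates of $(1+|x|^2)^{-a}$. Now
$$
S_{d/2}^{2/d}\,\|u\|_{2^*}^2\le\int|\nabla u|^2\,dx=\int Vu^2\,dx\le\|V\|_{d/2}\|u\|_{2^*}^2\le S_{d/2}^{2/d}\,\|u\|_{2^*}^2\,.
$$
Hence $u$ is an optimizer. After one more translation and dilation, independent of $n$, we have $V=-\Delta u/u=W_{d/2}$.

\emph{Step 3. Orthogonality.} For $(s,y)\in\R^{1+d}$, let $Q_n^{s,y}$ be the function on $\Cyl$ associated with the potential $e^{2s}V_n(y+e^sx)$. Define $F_n:\R^{1+d}\to\R^{1+d}$ by
$$
F_n(s,y)=\big(\langle Q_n^{s,y}-w,U^2z_i\rangle\big)_{i=0}^d\,,
$$
where $w$, $U$ and $z_i$ are taken at $p=p_n$. The map $F_n$ is continuous. Define $Q^{s,y}$ and $F$ in the same way from $W_{d/2}$ and $p=d/2$.

If $(s_n,y_n)\to(s,y)$, then $Q_n^{s_n,y_n}\to Q^{s,y}$ weakly in $L^1_{\rm loc}(\Cyl)$, and $\|Q_n^{s_n,y_n}\|_{p_n}\le[V_n]_{p_n}$ stays bounded. The functions $U^2z_i$ converge locally uniformly and are $O(e^{-2a|t|})$ uniformly in $n$. It follows that $F_n\to F$ locally uniformly.

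At the origin, $F=0$, $\partial_sQ^{s,y}=-2wz_0$ and $\partial_{y_i}Q^{s,y}=-2wz_i$. Thus $DF(0)$ is $-2$ times the Gram matrix of $Uz_0,\ldots,Uz_d$ in $L^2(w)$, and is invertible. By Brouwer's degree, $F_n$ has a zero $(s_n,y_n)$ for large $n$, with $(s_n,y_n)\to0$. We apply the corresponding translation and dilation to $V_n$ and $u_n$. Then \eqref{eq:orth} holds.

\emph{Step 4. Conclusion.} The convergence argument of Step 3 also gives $\langle h_n,U^2\rangle\to0$. Since $\|\hat V_n\|_{p_n}\le[V_n]_{p_n}$ and $S_{p_n}\to S_{d/2}$, identity \eqref{eq:split} shows that $\B[h_n]\to0$. Hence $\|h_n\|_{p_n}\to0$ by Lemma \ref{convex}.

The dilations made after Step 1 are bounded above and below, so $\hat u_n$ is still bounded in $L^{2^*}_b$ by Lemma \ref{morrey}. The $\hat u_n$ are positive and converge locally to a nonzero function, so $\langle wU,\hat u_n\rangle$ is bounded away from zero. Therefore $v_n=S_{p_n}\hat u_n/\langle wU,\hat u_n\rangle$ satisfies \eqref{eq:v} with a fixed $M$. \qed

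\section{Symmetry breaking}

\subsection{A quadrupole deformation}

We first show that small even perturbations of $W_p$ do not move the point where the supremum in $[\,\cdot\,]_p$ is attained.

\begin{lemma}\label{center}
Let $1<p<d/2$. There is a $\delta_0>0$, locally uniform in $p$, such that $[V]_p=\|V\|_{p,0}$ whenever $V(-x)=V(x)\geq 0$ and $|V^p-W_p^p|\le\delta_0W_p^p$.
\end{lemma}

\begin{proof}
Let $\sigma=d-2p\in(0,d-2)$, $\Phi_0=W_p^p*|x|^{-\sigma}$ and $\Phi=V^p*|x|^{-\sigma}$. Both functions are $C^2$, since $W_p^p\in L^1\cap L^\infty$ and $\sigma+2<d$. The function $\Phi_0$ is radial, and
$$
\Delta\Phi_0=-\sigma(d-2-\sigma)\,W_p^p*|x|^{-\sigma-2}<0\,.
$$
Hence $\Phi_0(y)-\Phi_0(0)\le-c\min\{|y|^2,1\}$. The difference $\Psi=\Phi-\Phi_0$ is even, and both $\Psi$ and its Hessian are bounded by $C\delta_0$. Hence $|\Psi(y)-\Psi(0)|\le C\delta_0\min\{|y|^2,1\}$. The constants are locally uniform in $p$, and we take $\delta_0=c/C$.
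\end{proof}

\begin{proof}[Proof of Theorem \ref{breaking}]
Put $q=2p/(p-1)$, so that $U^{q-2}=w$, and let
$$
f=\cosh^{-2/\kappa}(\kappa t)\left(\xi_1^2-\frac1d\right),\qquad v_\delta=U(1+\delta f)\,,\qquad\hat V_\delta=v_\delta^{q-2}\,.
$$
Then $V_\delta^p=W_p^p(1+\delta f)^q$, and Lemma \ref{center} gives $[V_\delta]_p^p=\int v_\delta^q$ for small $\delta$. The trial function $v_\delta$ gives $\mu(V_\delta)\ge\int v_\delta^q\big/\langle v_\delta,Lv_\delta\rangle$. Therefore
$$
K_p\le J_p(\delta):=\langle v_\delta,Lv_\delta\rangle^p\left(\int_\Cyl v_\delta^q\right)^{1-p}.
$$
Let $n_k=S_p^{-1}\int w^pf^k$. Since $Uf$ is an eigenfunction for $\lambda_{2,0}$ and $n_1=0$, we have $\langle v_\delta,Lv_\delta\rangle=S_p(1+\lambda_{2,0}n_2\delta^2)$. Expanding $\int v_\delta^q$ to third order and using $(p-1)q=2p$, we find
$$
\frac1p\ln\frac{J_p(\delta)}{S_p}=\big(\lambda_{2,0}-(q-1)\big)\,n_2\,\delta^2-\frac{(q-1)(q-2)}3\,n_3\,\delta^3+O(\delta^4)\,.
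$$
By \eqref{eq:spec}, the coefficient of $\delta^2$ has the sign of $2/\kappa-1$, which is that of $p-(d+2)/4$. This proves the claim for $p<(d+2)/4$.

At $p=(d+2)/4$ the quadratic term vanishes. The average of $(\xi_1^2-1/d)^3$ over the sphere is
$$
\frac{8(d-1)(d-2)}{d^3(d+2)(d+4)}>0\,,
$$
so $n_3>0$, and $J_p(\delta)<S_p$ for small $\delta>0$. We fix such a $\delta$, small enough for Lemma \ref{center} to apply to all nearby $p$. By continuity, $J_p(\delta)<S_p$ in a neighborhood of $(d+2)/4$.
\end{proof}

\subsection{Potentials built from harmonic measure}

Equality in \eqref{eq:kato} is approached by smoothing the equilibrium measure of a conductor. For $p=1+\epsilon$, the cost of the smoothing is governed by the logarithm of the resulting density. A measure of larger dimension can be smoothed with a smaller density.

\begin{proof}[Proof of Theorem \ref{fractal}]
Let $\Omega$ be the given domain and $\omega^X$ its harmonic measure with pole $X$. We use two standard consequences of the exterior corkscrew condition (see, e.g., \cite{JK}). The Green function vanishes at $\partial\Omega$ at least like a power $\beta\in(0,1)$ of the distance, and $\omega^X(B(X,2\dist(X,\partial\Omega)))\ge c$. Here $\beta$ and $c$ do not depend on $X$. Fix $\eta>0$ and $d-2<D'<D$, and put $s=D'-d+2\in(0,2)$.

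\emph{Step 1. A conductor.} The dimension of a measure is the essential supremum of its lower local dimension \cite[Ch.~10]{Fa}. Hence the set
$$
Z=\{z\in\partial\Omega:\ \omega^X(B(z,r))=O(r^{D'})\ \text{as}\ r\to0\}
$$
has positive harmonic measure. By Harnack's inequality, $Z$ does not depend on $X$. By martingale convergence, $\omega^X(Z)\to1$ along almost every Brownian path that exits through $Z$. We can therefore choose $X$ with $\omega^X(\partial\Omega\setminus Z)<\eta$, and we take it as the origin.

Let $E$ be the image of $\Omega^c\cup\{\infty\}$ under the inversion $x\mapsto x^*=x/|x|^2$, and let $\omega$ be the image of the measure $K_1|z|^{2-d}\,d\omega^0(z)$. The set $E$ is compact. Put $g=1-\G\omega$. If $G_\Omega$ is the Green function, extended by zero, then the identity $|x-z|=|x|\,|z|\,|x^*-z^*|$ gives $g(x^*)=K_1|x|^{d-2}G_\Omega(x,0)$. Thus
$$
0\le g\le1\,,\qquad\Delta g=\omega\,,\qquad g\le C\dist(\cdot,E)^\beta\,.
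$$
Let $\Lambda=\omega(E)$. On $\partial\Omega$ the weight $|z|^{2-d}$ is at most $\dist(0,\partial\Omega)^{2-d}$, and it is comparable to this value on a set of harmonic measure at least $c$. So there is a Borel set $E'\subset E$ with
$$
\omega(E\setminus E')\le C_0\eta\Lambda\,,\qquad\omega(B(z,r))\le Cr^{D'}\quad(z\in E',\ r>0)\,.
$$
The constant $C_0$ is independent of $\eta$. The other constants may depend on $\eta$, but not on $\epsilon=p-1$, which we take to be small.

\emph{Step 2. Smoothing.} For $z\in E$ let $A(z,r)=\avg_{B(z,r)}g$. Since $g(z)=0$, the mean of $g$ over $\partial B(z,r)$ equals $|\Sph^{d-1}|^{-1}\int_0^r\omega(B(z,\rho))\rho^{1-d}\,d\rho$. Hence $A(z,r)$ increases from $0$ to $1$ with $r$, and
$$
cr^{2-d}\omega(B(z,2r))\le A(z,8r)\le Cr^\beta\,,\qquad\text{while}\quad A(z,8r)\le Cr^s\quad\text{for }z\in E'\,.
$$
Let $r(z)$ be the largest integer power of $2$ with $A(z,8r(z))\le\epsilon$. Then $c\epsilon^{1/\beta}\le r(z)\le C$ on $E$, and $r(z)\ge c\epsilon^{1/s}$ on $E'$. Define
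$$
\nu(x)=\int_E\frac{1_{B(z,r(z))}(x)}{|B(z,r(z))|}\,d\omega(z)=\nu'(x)+\nu''(x)\,,
$$
where $\nu'$ and $\nu''$ are the contributions of $E'$ and $E\setminus E'$.

The function $\nu$ is supported in a fixed ball and has integral $\Lambda$. By Newton's theorem, $\G\nu\le\G\omega\le1$. Also $\int g\nu\,dx=\int A(z,r(z))\,d\omega\le\epsilon\Lambda$. Since the Newtonian energy of $\nu-\omega$ is non-negative,
\begin{equation}\label{eq:energy}
I:=\int\nu\,\G\nu\,dx\ge2\int\nu\,\G\omega\,dx-\int\G\omega\,d\omega\ge(1-2\epsilon)\Lambda\,.
\end{equation}

If a point $z$ with $r(z)=r$ contributes to $\nu(x)$, then all contributing points with this radius lie in $B(z,2r)$. Together they contribute at most $Cr^{-d}\omega(B(z,2r))\le C\epsilon r^{-2}$. Summing over dyadic $r$ gives, with some $C_1\geq1$,
$$
\nu'\le C_1\epsilon^{1-2/s}\,,\qquad\nu\le C_1\epsilon^{1-2/\beta}\,.
$$
Where $\nu>2C_1\epsilon^{1-2/s}$ we have $\nu\le2\nu''$, so the integral of $\nu$ over this set is at most $2C_0\eta\Lambda$. It follows that
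\begin{align}
\frac1\Lambda\int\nu^{1+\epsilon/p}\,dx&\le\big(2C_1\epsilon^{1-2/s}\big)^\epsilon+2C_0\eta\left(\big(C_1\epsilon^{1-2/\beta}\big)^\epsilon-1\right)\notag\\
&\le1+\left(\frac2s-1+\frac{4C_0\eta}\beta\right)\epsilon|\ln\epsilon|+C\epsilon\,.\label{eq:entropy}
\end{align}

\emph{Step 3. The potential.} Take $V=\nu^{1/p}$. If $y$ lies outside a large fixed ball, then $\|V\|_{p,y}^p\le K_1$. If $y$ lies inside it, then $|x-y|^{2\epsilon}\le1+C\epsilon$ on the support of $\nu$. Since $\G\nu\le1$, we conclude that
$$
[V]_p^p\le K_1(1+C\epsilon)\,.
$$
The trial function $\psi=\G\nu$ satisfies $\int|\nabla\psi|^2\,dx=I=\int\nu\psi\,dx$. By the Schwarz inequality, $I^2\le\int\nu^{1+\epsilon/p}\,dx\,\int V\psi^2\,dx$, and therefore
$$
\mu(V)\ge I\left(\int\nu^{1+\epsilon/p}\,dx\right)^{-1}.
$$
With \eqref{eq:energy} and \eqref{eq:entropy} this gives
$$
\ln\frac{K_p}{K_1}\le\left(\frac2s-1+\frac{4C_0\eta}\beta\right)\epsilon|\ln\epsilon|+C\epsilon\,.
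$$
We divide by $\epsilon|\ln\epsilon|$ and let $\epsilon\to0$, then $\eta\to0$, and then $D'\to D$. This proves \eqref{eq:fractal}.

Finally, Wolff \cite{W} for $d=3$, and Lewis, Verchota and Vogel \cite{LVV} for all $d\ge3$, constructed non-tangentially accessible domains whose harmonic measure has dimension larger than $d-1$. Such domains have exterior corkscrews by definition, and we may intersect them with a large ball to make them bounded. For $D>d-1$ the right side of \eqref{eq:fractal} is less than $1$.
\end{proof}

\end{document}
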